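\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{thm-restate}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label={\normalfont(\roman*)}}

\newcommand{\Cant}{\mathfrak{C}}
\newcommand{\Part}[1][P]{\mathcal{#1}}
\newcommand{\Germs}{\mathcal{G}}
\newcommand{\Stab}[1]{\operatorname{Stab}_{V}(#1)}
\newcommand{\supt}[1]{\operatorname{Supt}(#1)}
\newcommand{\Att}{\operatorname{Att}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\swap}[2]{(#1\;\;#2)}
\newcommand{\cyc}[3]{(#1\;\;#2\;\;#3)}
\renewcommand{\emptyset}{\varnothing}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{qu}{Question}

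\title{Type systems, closed relations and maximal subgroups of Thompson's group~$V$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that every maximal subgroup of Thompson's group~$V$ is the stabilizer of a type system, the stabilizer of a closed relation on Cantor space, or a group whose elements of infinite order all have north--south dynamics. The second class contains infinitely many pairwise non-isomorphic maximal subgroups that preserve no type system and are not isomorphic to~$T$. This answers a question of Belk, Bleak, Quick and Skipper in the negative. We also determine exactly which type systems, simple or not, have a maximal stabilizer. The trichotomy is deduced from a necessary and sufficient condition for a subgroup of~$V$ to equal~$V$. We leave open whether its third class is redundant.
\end{abstract}

\section*{Introduction}

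The subject of this article is the collection of maximal subgroups of Thompson's group~$V$, the finitely presented simple group of homeomorphisms of the Cantor space~$\Cant$ that act locally by replacing one prefix with another. The maximal subgroups of a finite symmetric group are first sorted into intransitive, imprimitive and primitive ones, and the O'Nan--Scott Theorem then describes the primitive ones. Our aim is a statement of this kind for~$V$.

Counterparts of the first two classes were introduced by Belk, Bleak, Quick and Skipper~\cite{BBQS}. They call an equivalence relation on finite binary words a \emph{type system} if two words $\alpha$ and $\beta$ are related exactly when $\alpha0$ is related to $\beta0$ and $\alpha1$ to $\beta1$. Their main theorem says that a finite simple type system has a maximal stabilizer \cite[Theorem~5.15]{BBQS}. They also treat certain infinite simple type systems, and in~\cite{BBQS-T} they show that Thompson's group~$T$ is maximal in~$V$. Matui has recently removed the finiteness hypothesis: every simple type system has a maximal stabilizer \cite[Corollary~8.1]{MatuiSFT}. He also describes the maximal subgroups that are closed under local agreement. For other topological full groups, maximal subgroups arising from closed sets, clopen partitions and factor maps are studied in \cite{GV,MatuiFactor,MatuiStab}.

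Simplicity is not necessary for maximality, as the clopen partitions of \cite[Section~6.1]{BBQS} show. Our first result gives the exact condition. We call a type system \emph{proper} if it is neither equality nor the universal relation.

\begin{restatable*}{thm}{ExactThm}
\label{thm:exact}
Let $\Part$ be a proper type system. Then $\Stab{\Part}$ is maximal in~$V$ if and only if $\Stab{\Part[Q]}=\Stab{\Part}$ for every non-universal quotient $\Part[Q]$ of~$\Part$ that is preserved by $\Stab{\Part}$.
\end{restatable*}

The condition holds trivially when $\Part$ is simple, so this contains the two maximality theorems for type systems just quoted.

Most of the article concerns the converse problem. Call a subgroup of~$V$ \emph{primitive} if it preserves no proper type system. Question~1 of~\cite{BBQS} asks whether every primitive maximal subgroup is an automorphic image of~$T$. Now $T$ does preserve a structure on~$\Cant$, namely the relation that glues the two binary expansions of a dyadic point of the circle. By a \emph{proper closed relation} we mean a closed subset of $\Cant\times\Cant$ that lies strictly between the diagonal and the whole space. Our main theorem is the following.

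\begin{restatable*}{thm}{MainThm}
\label{thm:main}
Let $M$ be a maximal subgroup of~$V$. Then at least one of the following holds:
\begin{enumerate}
\item $M$ is the stabilizer of a proper type system;
\item $M$ is the stabilizer of a proper closed relation on~$\Cant$;
\item every element of infinite order in~$M$ has exactly two periodic points.
\end{enumerate}
\end{restatable*}

This should be compared with the conjecture of Grigorchuk and Vorobets \cite[Conjecture~1.8]{GV}, which predicts a classification by closed sets and closed partitions for full groups of Cantor minimal systems. Class~(ii) contains much more than the images of~$T$, so the question above has a negative answer.

\begin{restatable*}{thm}{ExamplesThm}
\label{thm:examples}
For $n\geq2$, call two points of~$\Cant$ equivalent if they have the same prefixes ending in~$0^n$, and let $M_n$ be the stabilizer of this relation in~$V$. Then the groups $M_n$ are pairwise non-isomorphic maximal subgroups of~$V$. None of them preserves a proper type system, and none is isomorphic to~$T$.
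\end{restatable*}

Like the groups in~\cite{MatuiFactor}, the $M_n$ arise from factor maps. The maps treated there are at most two-to-one, whereas ours collapse Cantor sets.

Theorem~\ref{thm:main} and the maximality of the~$M_n$ both follow from a test for generating~$V$. We say that $G\leq V$ is \emph{doubly minimal} if every pair of distinct points has a dense $G$-orbit in $\Cant\times\Cant$.

\begin{restatable*}{thm}{CriterionThm}
\label{thm:criterion}
A subgroup of~$V$ equals~$V$ if and only if it is primitive, is doubly minimal, and contains an element of infinite order with more than two periodic points.
\end{restatable*}

This is similar in form to Golan's criterion for generating~$F$~\cite{Golan}. Sufficient conditions for generating~$V$ appear in \cite[Section~8]{BBQS} and~\cite{BDHH}. They assume that the group moves or permutes cones in prescribed ways, and our main difficulty is to produce such elements from dynamical hypotheses. Section~\ref{sec:dynamics} finds a way to cut $\Cant$ at one or two points. Section~\ref{sec:linked} shows that some element supported away from the cut must cross it. Otherwise the translates of the cut would fit together like those of a tree or a circle, an alternative familiar from the theory of Jordan groups~\cite{AN}. Section~\ref{sec:generation} turns the crossing elements into $3$-cycles.

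We have not been able to decide whether case~(iii) can be deleted from Theorem~\ref{thm:main}. This is discussed in Section~\ref{sec:questions}.

\section{Background}

We mostly follow the notation of~\cite{BBQS}. Thus $\Cant=\{0,1\}^{\omega}$, with its usual metric, and $\Omega$ is the set of finite binary words, called \emph{addresses}. The set $\alpha\Cant$ is a \emph{cone}, and two addresses are \emph{incomparable} if their cones are disjoint. The \emph{prefix substitution} $\alpha\mapsto\beta$ is the map $\alpha w\mapsto\beta w$ on $\alpha\Cant$. The group~$V$ consists of the homeomorphisms that are locally prefix substitutions, and its orbits are the \emph{tail classes}. Maps act on the right, and $h^g=g^{-1}hg$. We write $\alpha^g=\beta$ if $g$ restricts to $\alpha\mapsto\beta$. Cycle notation such as $\swap{\alpha}{\beta}$ denotes a permutation of disjoint cones by prefix substitutions. The group $V$ is simple and is generated by these transpositions~\cite{CFP,BBQS}.

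The \emph{support} $\supt{g}$ is the closure of the set of points moved by~$g$. It is clopen, and we call it \emph{small} if it is not~$\Cant$. For $G\leq V$ and a closed set~$K$, let $G_{(K)}$ be the group of elements of~$G$ whose support misses~$K$.

Let $\Part$ be a type system with equivalence relation~$\sim$. A \emph{quotient} of~$\Part$ is a coarser type system. A proper type system is \emph{simple} if its only quotients are itself and the universal one. The group $\Stab{\Part}$ consists of those $g\in V$ for which $\alpha\sim\beta\Leftrightarrow\alpha^g\sim\beta^g$ whenever $\alpha^g$ and $\beta^g$ are defined \cite[Lemma~3.8]{BBQS}, and its subgroups are said to \emph{preserve}~$\Part$. It contains $\swap{\alpha}{\beta}$ whenever $\alpha\sim\beta$ are incomparable. If $\Part$ is proper, then such a pair of addresses exists and $\Stab{\Part}\neq V$ \cite[Lemma~3.13]{BBQS}.

By a \emph{germ} we mean the germ of a prefix substitution at a point. Germs form a groupoid~$\Germs$ on which $V$ acts by conjugation. A set of germs is \emph{open} if each of its members comes from a prefix substitution all of whose germs lie in the set. Let $\Germs(\Part)$ be the set of germs of the substitutions $\alpha\mapsto\beta$ with $\alpha\sim\beta$. The following dictionary is used throughout~\cite{MatuiSFT}.

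\begin{lemma}
\label{lem:dictionary}
The map $\Part\mapsto\Germs(\Part)$ is a bijection from type systems to the open subgroupoids of~$\Germs$ that contain all identity germs. Quotients correspond to larger subgroupoids, and $g\in\Stab{\Part}$ if and only if conjugation by~$g$ preserves $\Germs(\Part)$.
\end{lemma}

\begin{proof}
Given such a subgroupoid, relate $\alpha$ to $\beta$ when it contains all germs of $\alpha\mapsto\beta$. This is a type system, and by openness it gives back the subgroupoid. Conversely, suppose all germs of $\alpha\mapsto\beta$ lie in $\Germs(\Part)$. By compactness $\alpha\eta\sim\beta\eta$ for all $\eta$ of some fixed length, and so $\alpha\sim\beta$. The other assertions follow.
\end{proof}

A fixed point $a$ of $t\in V$ is an \emph{attractor} if $t$ maps some cone containing~$a$ properly into itself by a prefix substitution. Its \emph{basin} $B_t(a)$ is the open set of points $x$ with $xt^n\to a$, and this convergence is uniform on compact subsets. A \emph{repeller} of~$t$ is an attractor of~$t^{-1}$. We write $\Att(t)$ and $\Rep(t)$ for these sets of points, and put $E(t)=\Cant\setminus\supt{t}$.

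\begin{prop}[Brin {\cite[Section~10]{Brin}}; see also {\cite[Section~5]{LBMB}}]
Every element of~$V$ has a positive power~$t$ for which $\Att(t)$ and $\Rep(t)$ are finite and
\[
\Cant=E(t)\sqcup\Rep(t)\sqcup\bigsqcup_{a\in\Att(t)}B_t(a),
\]
and for which the same holds with $t^{-1}$ in place of~$t$. If $t\neq1$, then it has both an attractor and a repeller.
\end{prop}

We call such an element~$t$ \emph{settled}. The boundary of each of its basins lies in $\Rep(t)$.

\section{Maximality of stabilizers of type systems}

As in \cite[Section~5]{BBQS}, we study an overgroup through the transpositions that it contains.

\ExactThm

\begin{proof}
The condition is necessary because each such $\Stab{\Part[Q]}$ is a proper subgroup containing $\Stab{\Part}$. Assume that it holds, and let $\Stab{\Part}<H\leq V$. The $H$-conjugates of $\Germs(\Part)$ generate an open $H$-invariant subgroupoid. It corresponds to a quotient of~$\Part$ whose stabilizer contains~$H$, so it is all of~$\Germs$.

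Call the germ of $\alpha\mapsto\beta$ at $\alpha w$ \emph{swappable} if $\alpha w\neq\beta w$ and $\swap{\alpha\eta}{\beta\eta}\in H$ for all sufficiently long prefixes $\eta$ of~$w$. The swappable germs are closed under inversion and $H$-conjugation, and include every germ of $\Germs(\Part)$ with distinct endpoints. Conjugating one transposition by another shows:
\begin{quote}
$(*)$ A product of two swappable germs is swappable if its endpoints are distinct.
\end{quote}
Two distinct points in the same tail class are joined by a product of $H$-conjugates of germs in $\Germs(\Part)$. After deleting loops from this path, $(*)$ shows that they are joined by a single swappable germ.

Let $\mathcal S$ be the groupoid generated by the swappable germs. We claim that each $\sigma\in\mathcal S$ with distinct endpoints is swappable. Write $\sigma$ as a product of swappable germs starting at~$x$. Choose a point $z$ in the tail class of~$x$ that this product does not visit, and a swappable germ $\delta$ from $z$ to~$x$. Repeated use of~$(*)$ shows that $\delta\sigma$ is swappable, and then so is $\sigma=\delta^{-1}(\delta\sigma)$.

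Next we show that $\Germs(\Part)\subseteq\mathcal S$. Only a non-identity germ $\sigma\in\Germs(\Part)$ from a point $x$ to itself needs attention. Let $\Sigma$ be the closed set of points that no germ of $\Germs(\Part)$ moves. If $x\notin\Sigma$, then $\sigma$ is a product of two germs of $\Germs(\Part)$ with distinct endpoints, and we are done.

Suppose that $x\in\Sigma$. After inverting, $\sigma$ is a germ of $\alpha\mapsto\alpha\gamma$, where $\gamma$ is non-empty and $\alpha\sim\alpha\gamma$. Hence $\Sigma\cap\alpha\Cant=\{x\}$. Relate two addresses $\beta$ and $\beta'$ when $\{w\mid\beta w\in\Sigma\}=\{w\mid\beta'w\in\Sigma\}$. This is a type system whose stabilizer contains the setwise stabilizer of~$\Sigma$ \cite[Example~3.10]{BBQS}. It is a quotient of~$\Part$, it is not universal, and it is preserved by $\Stab{\Part}$ because $\Sigma$ is. By hypothesis, then, $H$ contains the stabilizer of~$\Sigma$. In particular it contains an element $h$ supported in $\alpha\gamma\Cant$ and having germ~$\sigma$ at~$x$. Let $\delta$ be a swappable germ from $x$ to a point outside $\alpha\gamma\Cant$. Then $\delta^h=\sigma^{-1}\delta$ is swappable, and so $\sigma\in\mathcal S$.

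As $\mathcal S$ is $H$-invariant, we conclude that $\mathcal S=\Germs$. Thus every germ with distinct endpoints is swappable. By compactness each transposition $\swap{\alpha}{\beta}$ is a product of transpositions $\swap{\alpha\eta}{\beta\eta}$ that lie in~$H$, and so $H=V$.
\end{proof}

\section{Doubly minimal subgroups}
\label{sec:dynamics}

In this section and the next, $G$ is a doubly minimal subgroup of~$V$ that contains an element of infinite order with more than two periodic points. In particular, every $G$-orbit in~$\Cant$ is dense. The argument for our first lemma is known; see \cite{HM} and \cite[Section~5]{LBMB}.

\begin{lemma}
\label{lem:compress}
If $K\neq\Cant$ is closed and $O$ is non-empty and open, then $Kg\subseteq O$ for some $g\in G$.
\end{lemma}

\begin{proof}
For finite $K$ we use induction on~$|K|$. Some sequence in~$G$ takes two points of~$K$ to a common limit. Along a subsequence the images of~$K$ converge to a smaller set, which can be moved into~$O$.

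In general, compactness gives conjugates $t_1,\dots,t_m$ of a non-trivial settled element with $\bigcap_iE(t_i)=\emptyset$. By the finite case we may replace $K$ by a translate that contains none of their repellers. Put $K_i=K\cap E(t_1)\cap\dots\cap E(t_i)$. We claim that there is a finite set $F_i$ such that $K$ can be moved into $K_i\cup N$ for every neighbourhood $N$ of~$F_i$.

Take $F_0=\emptyset$. Let $F_{i+1}$ consist of $\Att(t_{i+1})$ and the limits of the sequences $xt_{i+1}^n$ for $x\in F_i$, and let $N$ be an open neighbourhood of~$F_{i+1}$. For large~$n$, the element $t_{i+1}^n$ fixes $K_{i+1}$, and it maps both the compact set $K_i\setminus K_{i+1}$ and some neighbourhood of~$F_i$ into~$N$. This proves the claim. Since $K_m=\emptyset$, it remains only to move $F_m$ into~$O$.
\end{proof}

\begin{defn}
Subsets $K$ and $L$ of~$\Cant$ are \emph{independent}, written $K\parallel L$, if for all non-empty open sets $A$ and $B$ there is $g\in G$ with $Kg\subseteq A$ and $Lg\subseteq B$.
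\end{defn}

Independence is symmetric, is $G$-invariant and passes to subsets. Distinct points are independent by double minimality.

\begin{lemma}
\label{lem:indep}
\mbox{}
\begin{enumerate}
\item Let $t\in G$ be settled, let $A_0,A_1\subseteq\Att(t)$ be independent, and let $K_i$ be a compact subset of the union of the basins of the points of~$A_i$. Then $K_0\parallel K_1$.
\item $G$ contains a settled element with at least two attractors.
\item There is an independent pair of cones, and any two independent sets have independent clopen neighbourhoods.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $g$ moves $A_0$ and $A_1$ into two given open sets, then $t^ng$ does the same for $K_0$ and $K_1$ when $n$ is large.

(ii) Take a settled $t\neq1$ in~$G$ with more than two periodic points. If $E(t)=\emptyset$, use $t$ or~$t^{-1}$. Otherwise Lemma~\ref{lem:compress} gives a conjugate $t'$ of~$t$ supported in $E(t)$, and we use~$tt'$.

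(iii) The cones exist by (i) and~(ii). Move the two given sets into these cones, and pull the cones back.
\end{proof}

Call an attractor $a$ of a settled element $t\in G$ \emph{free} if $\Cant\setminus B_t(a)$ is independent of~$\{a\}$. It is then independent of a neighbourhood of~$a$. Applying powers of~$t$ shows that
\begin{equation}
\label{eq:free}
\bigl(\Cant\setminus B_t(a)\bigr)\parallel K\qquad\text{for every compact $K\subseteq B_t(a)$.}
\end{equation}

\begin{defn}
A \emph{splitting} is a partition $(P,R,Q)$ of~$\Cant$ in which $R$ is finite, the \emph{sides} $P$ and $Q$ are non-empty and open, and every compact subset of~$P$ is independent of every compact subset of~$Q$. We call $R$ the \emph{cut} of the splitting.
\end{defn}

The cut is never empty, since otherwise all of~$\Cant$ could be moved into a proper subset.

\begin{lemma}
\label{lem:closing}
Let $t\in G$ be settled, with distinct attractors $a_0$ and~$a_1$.
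\begin{enumerate}
\item $G$ contains a settled element with two free attractors.
\item Suppose that $(P_0,\Rep(t),P_1)$ is a splitting whose sides are $t$-invariant, with $a_i\in P_i$. Then $G$ contains a settled element $u$ such that $E(u)=\emptyset$, $|\Rep(u)|\leq|\Rep(t)|$, and $u$ has exactly two attractors, both free.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Choose cones $C_i\ni a_i$ that $t$ maps into themselves by prefix substitutions. There is a cone $D_i\subsetneq C_i$ independent of $\Cant\setminus C_i$. Indeed, Lemma~\ref{lem:compress} moves $\Cant\setminus C_i$ into one of two independent cones, and we take $D_i$ inside the preimage of the other. Choose $g\in G$ with $a_ig\in D_i$ for $i=0,1$, and put $u=t^ng$. For large~$n$, this maps $C_i$ into $D_i$ by a prefix substitution. It therefore has an attractor in~$D_i$ whose basin contains~$C_i$. In a settled power of~$u$ both of these attractors are free.

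(ii) Choose disjoint cones $C_\rho$ about the repellers $\rho$ of~$t$ that miss $C_0\cup C_1$ and that $t^{-1}$ maps into themselves by prefix substitutions. Let $O$ be their union. The sets $P_i\setminus O$ are compact, so in~(i) we may choose $g$ with $(P_i\setminus O)g\subseteq D_i$. Since $t$ maps $\Cant\setminus O$ into itself, $u$ maps $\Cant\setminus O$ into $C_0\cup C_1$. So the only periodic points of~$u$ outside~$O$ are the two attractors.

We also have $Og^{-1}\subseteq O$. Hence $u^{-1}=g^{-1}t^{-n}$ maps $O$ into the union of the cones $C_\rho t^{-n}$, and every remaining periodic point lies in one of these. For large~$n$, the element $g^{-1}$ maps each of them properly into some $C_{\rho'}$ by a prefix substitution. Thus $u^{-1}$ maps each of them properly into one of them by a prefix substitution. Each therefore contains at most one periodic point, which is repelling. Now replace $u$ by a settled power.
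\end{proof}

\begin{prop}
\label{prop:splitting}
There is a splitting $(P,R,Q)$ such that either $|R|=1$, or $|R|=2$ and $R\subseteq\overline P\cap\overline Q$.
\end{prop}

\begin{proof}
Take $t$ with two free attractors $a_0$ and~$a_1$. By~\eqref{eq:free}, Lemma~\ref{lem:closing}(ii) applies with $P_0=B_t(a_0)$. Let $u$ be the resulting element.

Suppose that $u$ has more than two repellers. Some $g\in G$ moves one of them into the basin $B$ of the first attractor of~$u$ and another out of~$B$. Let $R_0$ be the set of repellers that $g$ moves into~$B$, and let $R_1$ be the set of the others. Then $R_0\parallel R_1$ by~\eqref{eq:free}. By Lemma~\ref{lem:indep}(i), Lemma~\ref{lem:closing}(ii) now applies to~$u^{-1}$, with $P_i$ the union of the $u^{-1}$-basins of the points of~$R_i$. As $u^{-1}$ has only two repellers, we may replace $u$ by the new element and assume that $|\Rep(u)|\leq2$.

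The two basins of~$u$ are the sides of a splitting with cut $\Rep(u)$. If this splitting is not of the required form, then one basin~$P$ has at most one boundary point. In that case \eqref{eq:free} shows that $(P,\partial P,\Cant\setminus\overline P)$ is a splitting of the required form.
\end{proof}

\section{Linked subgroups}
\label{sec:linked}

\begin{defn}
We say that $G$ is \emph{linked} if, for all disjoint non-empty open sets $A$ and~$B$, some element of~$G$ is supported in $A\cup B$ and moves a point of~$A$ into~$B$.
\end{defn}

\begin{prop}
\label{prop:linked}
If $G$ contains a non-trivial element of small support, then $G$ is linked.
\end{prop}

\begin{proof}
Suppose that $G$ is not linked.

\medskip\noindent
\textbf{Step 1:} \emph{If $(P,R,Q)$ is a splitting, then $G_{(R)}$ preserves $P$ and~$Q$.}

Otherwise some $h\in G_{(R)}$ moves a point of~$P$ into~$Q$. The sets $\supt{h}\cap P$ and $\supt{h}\cap Q$ are compact, and hence independent. The conjugates of~$h$ then show that $G$ is linked.

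\medskip\noindent
\textbf{Step 2:} \emph{If $(P,R,Q)$ is a splitting, $K\subseteq Q$ is finite and $p\in P$, then the closure $L$ of the $G_{(K)}$-orbit of~$p$ meets~$R$.}

Let $k\in G$ be non-trivial with small support, and let $A$ be a cone disjoint from~$Ak$. If $L$ misses~$R$, then $L\cap P$ and $(L\cap Q)\cup K$ are compact and independent. So some $g\in G$ moves the first into~$A$ and the second into $\Cant\setminus\supt{k}$. Now $gkg^{-1}$ lies in $G_{(K)}$ and moves $p$ out of~$L$, which is absurd.

\medskip\noindent
\textbf{Step 3:} \emph{Let $(P,R,Q)$ be a splitting, and take finitely many further splittings with cuts in~$Q$. Define a \emph{cell} to be an intersection of one side from each of the further splittings. Then every cell that meets~$P$ also meets~$R$.}

Let $K$ be the union of the further cuts. The cells are open, they partition $\Cant\setminus K$, and by Step~1 each is $G_{(K)}$-invariant. If $p\in P$, then by Step~2 the closure of its orbit contains some $\rho\in R$. The cell containing~$\rho$ meets this orbit, so it is the cell of~$p$.

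\medskip
Fix a splitting as in Proposition~\ref{prop:splitting}. Let $\mathcal T$ be the set of its $G$-translates, with the two sides taken in either order.

\medskip\noindent
\textbf{Step 4:} \emph{If $(P,R,Q)$ and $(P',R',Q')$ belong to~$\mathcal T$ and $R'\subseteq Q$, then $P\cup R$ lies in $P'$ or in~$Q'$.}

When $|R|=1$ this is immediate from Step~3. Let $|R|=2$, and suppose that there are points $x\in P\cap P'$ and $x'\in P\cap Q'$. Then $\{x,x'\}\parallel R'$, so some $g\in G$ moves both $x$ and $x'$ into $P\cap P'$ and moves $R'$ into~$Q$. The splittings $(P',R',Q')$ and $(P'g,R'g,Q'g)$ then have at least three cells that meet~$P$, contrary to Step~3. Hence $P$ lies in one side. So does~$R$, because $R\subseteq\overline P$ and $R\cap R'=\emptyset$.

\medskip
Put $U=0\Cant$ and $U'=1\Cant$. Say that a splitting \emph{separates} two points if they lie on opposite sides. By double minimality and compactness, there is a finite set $\mathcal F\subseteq\mathcal T$ such that every pair in $U\times U'$ is separated by a member of~$\mathcal F$. We obtain a contradiction in each case, relabelling sides where convenient.

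\medskip\noindent
\textbf{Case 1:} \emph{The cuts have one point.}

Choose $(x,y)\in U\times U'$ separated by as few members of~$\mathcal F$ as possible. Let $(P,\{\rho\},Q)$ be one of these, with $x\in P$ and $y\in Q$. By symmetry we may assume that $\rho\in U$. Consider any member $(P',\{\rho'\},Q')$ of~$\mathcal F$ with $\rho\in P'$ and $y\in Q'$. If $\rho'\in P$, then Step~4 would put $Q\cup\{\rho\}$ on one side of it, which is false. So $\rho'\in Q$, and Step~4 gives $P\subseteq P'$. Thus every member that separates $\rho$ from~$y$ also separates $x$ from~$y$. Since $(P,\{\rho\},Q)$ does not separate $\rho$ from~$y$, this contradicts the choice of~$(x,y)$.

\medskip\noindent
\textbf{Case 2:} \emph{The cuts have two points.}

Let $F$ be the union of the cuts of the members of~$\mathcal F$. By double minimality, $\mathcal T$ has members $(P,\{x,y\},Q)$ with $x\in U\setminus F$ and $y\in U'\setminus F$. Choose one with $|P\cap F|$ least. Some $(P',R',Q')\in\mathcal F$ has $x\in P'$ and $y\in Q'$. By Step~4, $R'$ is not contained in~$Q$, so there is a point $z\in R'\cap P$. By symmetry we may assume that $z\in U$.

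Since $z\in P\cap\overline{Q'}$ and $y\in\overline P\cap Q'$, the open set $P\cap Q'$ meets both $U$ and~$U'$. So there is $(P'',R'',Q'')\in\mathcal T$ whose cut lies in $(P\cap Q')\setminus F$ and has one point in each of $U$ and~$U'$. By Step~4, each of the sets $Q\cup\{x,y\}$ and $P'\cup R'$ lies on one side of this splitting. Both contain~$x$, so we may assume that both lie in~$Q''$. Then $P''\subseteq P\setminus\{z\}$, and so $|P''\cap F|<|P\cap F|$. This contradiction completes the proof.
\end{proof}

\section{\boldmath Conditions which force a subgroup to be \texorpdfstring{$V$}{V}}
\label{sec:generation}

We now bring in primitivity.

\begin{lemma}
\label{lem:primitive}
Let $G\leq V$ be primitive. Then every germ is the germ of a product of elements of~$G$ of small support.
\end{lemma}

\begin{proof}
The germs of a non-trivial normal subgroup of~$G$ form an open $G$-invariant subgroupoid. By Lemma~\ref{lem:dictionary} and primitivity, this is all of~$\Germs$. It therefore suffices to find a non-trivial element of small support.

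Suppose there is none. An element of~$G$ is then determined by any one of its germs. It follows that $G$ is simple and that, for fixed $x\in\Cant$, taking germs at~$x$ is a bijection from $G$ to the set $\mathcal X$ of all germs at~$x$. Join each member of~$\mathcal X$ to its composites with $w\mapsto0w$ and $w\mapsto1w$. This makes $\mathcal X$ into a $3$-regular tree. By compactness, finitely many elements of~$G$ realize all germs of these two maps, so every edge of the tree is given by right multiplication by one of them. On the other hand, right multiplication by a fixed element of~$G$ moves the vertices of~$\mathcal X$ a bounded distance. Hence $G$ is finitely generated and quasi-isometric to the tree. By the theorems of Stallings and Dunwoody such a group is infinite and virtually free \cite[Chapter~20]{DK}, so it is not simple. This is a contradiction.
\end{proof}

In the next three lemmas, $G$ satisfies the three conditions of Theorem~\ref{thm:criterion}. It is linked, by Lemma~\ref{lem:primitive} and Proposition~\ref{prop:linked}. We shall build alternating groups locally and then spread them over~$\Cant$. This strategy is also used in \cite{MatuiFactor,MatuiSFT}, and the commutator calculations are in the tradition of Jordan and Bochert \cite[Section~3.3]{DM}.

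A \emph{copy} of a non-empty clopen set~$F$ is an injective map $F\to\Cant$ that is locally a prefix substitution. When we speak of the position or diameter of a copy, we refer to its image. Three disjoint copies define an element $\cyc{\phi}{\psi}{\chi}$ of~$V$, which sends $x\phi\mapsto x\psi\mapsto x\chi\mapsto x\phi$ for $x\in F$ and fixes all other points. A finite family of at least three pairwise disjoint copies of~$F$ is \emph{alternating} if $G$ contains all of its $3$-cycles. Alternating groups on two overlapping sets, each of size at least three, generate the alternating group on the union. Hence:
\begin{quote}
$(\dagger)$ The union of two alternating families with a common member is alternating, provided that its members are pairwise disjoint.
\end{quote}

\begin{lemma}
\label{lem:family}
Let $O_0,\dots,O_r$ be disjoint non-empty open sets, where $r\geq2$. There is a non-empty clopen subset of~$O_0$ whose inclusion map lies in an alternating family with a member in each of $O_1,\dots,O_r$.
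\end{lemma}

\begin{proof}
Since $G$ is linked, there are a cone $C\subseteq O_0$ and $\ell\in G$ supported in~$O_0$ with $C\ell\cap C=\emptyset$. Put $m_1=1$. Using linking once for each $j\geq2$, and shrinking a cone each time, we find a cone $D\subseteq O_1$ and elements $m_j\in G$ supported in $O_1\cup O_j$ with $Dm_j\subseteq O_j$. Finally, choose $h\in G$ supported in $C\cup D$ such that $F=\{x\in D\mid xh\in C\}$ is non-empty.

Consider $c=h^{\ell}h^{-1}$. For $x\in F$ it sends $xh\mapsto x$ and $x\mapsto xh\ell$. It maps $O_0\setminus Fh$ into~$O_0$, and it fixes every point outside $O_0\cup F$. The conjugate $c_j=c^{m_j}$ has the same description with $xm_j$ in place of~$x$, and it agrees with~$c$ on $O_0\setminus Fh$. So for $i\neq j$,
\[
c_jc_i^{-1}=\cyc{h|_F}{m_j|_F}{m_i|_F}.
\]
Thus $h|_F,m_1|_F,\dots,m_r|_F$ form an alternating family, and $Fh$ is the required set.
\end{proof}

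For an address~$\alpha$, let $\lambda_\alpha$ be the map $w\mapsto\alpha w$.

\begin{lemma}
\label{lem:transport}
There are $\epsilon>0$ and finitely many disjoint cones, called \emph{stations}, which do not cover~$\Cant$ and have the following property. Let $F$ be a non-empty clopen set of diameter less than~$\epsilon$ whose inclusion map lies in an alternating family with a further member in each station. Then any three pairwise disjoint copies of the form $\lambda_\alpha|_F$ make an alternating family.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:primitive} and compactness, there is $n$ such that, on each cone of depth~$n$, each of $\lambda_0$ and $\lambda_1$ agrees with a product of elements of~$G$ of small support. Fix these finitely many products, and let $k_1,\dots,k_m$ be their factors, where we may take $m\geq2$. For each~$i$ choose three stations outside $\supt{k_i}$, in such a way that all $3m$ stations are disjoint and do not cover~$\Cant$. Let $\delta>0$ be less than the distance between any two stations. Choose $\epsilon\leq\delta$ so that a set of diameter less than~$\epsilon$ lies in a cone of depth~$n$, and its images under all initial segments of our products have diameter less than~$\delta$.

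Let $F$ be as in the statement, and let $\Psi$ consist of one further member of the given family in each station. Call a copy $\chi$ of~$F$ \emph{attached} if it has diameter less than~$\delta$ and forms an alternating family together with the members of~$\Psi$ that it misses. The inclusion of~$F$ is attached.

Suppose that $\chi$ is attached and that $\chi k_i$ has diameter less than~$\delta$. As $\chi$ meets at most one station, it misses two members $\psi,\psi'\in\Psi$ that lie outside $\supt{k_i}$. Then $G$ contains $\cyc{\chi}{\psi}{\psi'}^{k_i}=\cyc{\chi k_i}{\psi}{\psi'}$, and so $\chi k_i$ is attached by~$(\dagger)$.

Each $\lambda_\alpha|_F$ has diameter less than~$\epsilon$. Induction on the length of~$\alpha$ therefore shows that it is attached. Three disjoint attached copies together miss at least $3m-3\geq3$ members of~$\Psi$, so they form an alternating family by~$(\dagger)$.
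\end{proof}

Call a clopen set $E\neq\Cant$ \emph{detachable} if it is empty or if, for every non-empty open set $O$ disjoint from~$E$, the inclusion of~$E$ forms an alternating family with two copies lying in~$O$.

\begin{lemma}
\label{lem:detach}
There are finite partitions of~$\Cant$ into detachable sets of arbitrarily small diameter.
\end{lemma}

\begin{proof}
First note that it is enough to check the definition for the open subsets of one non-empty open set $O_0$ disjoint from~$E$. Indeed, given any other~$O$, linking provides an element that fixes $E$ pointwise and moves some non-empty open subset of~$O_0$ into~$O$, and we conjugate by it.

Apply Lemma~\ref{lem:family} to the stations and a cone of diameter less than~$\epsilon$ that is disjoint from them. By Lemma~\ref{lem:transport}, the resulting non-empty set~$F$ is detachable. So are its $G$-translates.

We claim that if $E$ and $E'$ are detachable and $E\cup E'\neq\Cant$, then $I=E\cap E'$ and $E\setminus E'$ are detachable. We may assume that $I\neq\emptyset$. Given a non-empty open set $O$ disjoint from $E\cup E'$, choose $3$-cycles $\sigma,\tau\in G$ for $E$ and~$E'$ whose other copies lie in disjoint parts of~$O$. Their supports meet exactly in~$I$, so
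\[
\sigma^{-1}\sigma^{\tau}=\cyc{1|_I}{\tau|_I}{\sigma|_I}.
\]
Conjugating by~$\sigma$ and using~$(\dagger)$, we see that $1|_I$, $\sigma|_I$, $\sigma^2|_I$ and $\tau|_I$ form an alternating family. Hence $G$ contains $\sigma_I=\cyc{1|_I}{\sigma|_I}{\sigma^2|_I}$ and also $\sigma\sigma_I^{-1}$. These are the $3$-cycles needed for $I$ and $E\setminus E'$, and the claim follows from the first paragraph.

Now let $x\in\Cant$, and let $E$ be a translate of~$F$ containing~$x$. For each $y\in E\setminus\{x\}$, double minimality gives a translate $E_y$ of~$F$ that contains $x$ but not~$y$. By Lemma~\ref{lem:compress} some translate of~$F$ lies outside~$E$. Removing it from~$E_y$, as the claim allows, we may assume that $E_y$ is detachable and $E\cup E_y\neq\Cant$. Intersecting $E$ with finitely many of the~$E_y$ now gives arbitrarily small detachable neighbourhoods of~$x$. Take a finite cover of~$\Cant$ by such sets, and make it disjoint by taking differences.
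\end{proof}

\CriterionThm

\begin{proof}
The group $V$ has all three properties. Conversely, let $G$ have them. Partition $\Cant$ into non-empty detachable sets~$F$ whose diameters are less than $\epsilon$ and less than the diameter of every station. Each station contains a non-empty open set disjoint from~$F$, so by~$(\dagger)$ each $F$ satisfies the hypothesis of Lemma~\ref{lem:transport}. Hence, for pairwise incomparable addresses $\alpha$, $\beta$ and~$\gamma$, the group $G$ contains
\[
\prod_F\cyc{\lambda_\alpha|_F}{\lambda_\beta|_F}{\lambda_\gamma|_F}=\cyc{\alpha}{\beta}{\gamma}.
\]
After subdividing, any conjugate in~$V$ of such a $3$-cycle is a product of such $3$-cycles. They therefore generate a non-trivial normal subgroup of~$V$, and so $G=V$.
\end{proof}

\MainThm

\begin{proof}
One of the conditions of Theorem~\ref{thm:criterion} fails for~$M$. If $M$ preserves a proper type system, then it equals the stabilizer of that type system, by maximality. If some pair of distinct points has a non-dense orbit, then the closure of that orbit together with the diagonal is a proper closed relation preserved by~$M$. Its stabilizer is not~$V$, because $V$ is doubly minimal, so it is~$M$. If the remaining condition fails, then (iii) holds.
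\end{proof}

Theorem~8.4 of~\cite{BBQS} says that a subgroup acting $2$-fold transitively on proper cones is~$V$. The criterion shows that it is enough to assume this at the level of germs.

\begin{cor}
Let $G\leq V$. Suppose that any two germs with distinct sources and distinct targets are germs of a single element of~$G$. Then $G=V$.
\end{cor}

\begin{proof}
Tail classes are dense, so $G$ is doubly minimal. It also contains an element with two attractors. If $G$ preserves a type system $\Part$ other than equality, then $\Germs(\Part)$ contains a germ with distinct endpoints in each tail class. By conjugation it contains all germs with distinct endpoints, and these generate~$\Germs$. So $G$ is primitive.
\end{proof}

\section{Maximal subgroups that preserve no type system}

Fix $n\geq2$. Call an address \emph{marked} if it ends in~$0^n$, and call it a \emph{root} if it is empty or ends in~$0^n1$. Write $x\approx y$ if $x$ and $y$ have the same marked prefixes. This is a closed equivalence relation on~$\Cant$, and $M=M_n$ is its stabilizer.

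Let $\Theta$ be the set of finite concatenations of the words $c_i=0^i1$ for $0\leq i<n$, and let $K$ be the set of infinite concatenations. Thus $K$ is the set of points with no marked prefix, and it is a copy of the $n$-ary Cantor space. The $\approx$-classes are the sets $\alpha K$, where $\alpha$ is a root, together with the single points that have infinitely many marked prefixes. All classes are nowhere dense.

A union of classes is called \emph{saturated}. The cones of marked addresses and of roots are saturated, and every class has a neighbourhood basis of saturated clopen sets. The substitution $\alpha\mapsto\beta$ respects~$\approx$ if $\alpha$ and $\beta$ are both marked, or if each is empty or ends in~$1$. We have two sources of elements of~$M$.

\begin{enumerate}[label={\normalfont(E\arabic*)}]
\item Let $f\colon S\to S'$ be a homeomorphism between disjoint saturated clopen sets that is locally a prefix substitution and respects~$\approx$. Then $M$ contains the involution that exchanges $S$ and $S'$ by~$f$ and fixes all other points.
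\item Every element of the Higman--Thompson group $V_{n,1}$, acting on~$K$, extends to an element of~$M$. To see this, take a finite complete subtree of the $n$-ary tree~$\Theta$, with leaves $\theta_j$ and interior vertices~$\pi_j$. The cones of the addresses $\theta_j$ and $\pi_j0^n$ partition~$\Cant$, and each class other than~$K$ lies in one of them. Two such trees with equally many leaves have equally many interior vertices. So a bijection $\theta_j\mapsto\theta_j'$ between their leaves can be extended by $\pi_j0^n\mapsto\pi_j'0^n$.
\end{enumerate}

\begin{lemma}
\label{lem:Mgerms}
Every germ is the germ of an element of~$M$. If it is a germ from $x$ to~$x'$, and if $x$, $x'$ and $y$ are pairwise inequivalent, then this element can be chosen to be the identity near~$y$.
\end{lemma}

\begin{proof}
For the first assertion it suffices to treat the germ of $\lambda_a$ at a point~$z$, where $a\in\{0,1\}$. If $z$ has a marked prefix~$\mu$, then this is a germ of $\mu\mapsto a\mu$. Both cones miss~$K$, so some marked address $\nu$ is incomparable with both $\mu$ and~$a\mu$. We use $\swap{\mu}{\nu}\swap{\nu}{a\mu}$.

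If $z\in K$, take a prefix $\theta\in\Theta$ of~$z$ made of two of the words~$c_i$. Then $a\theta$ equals $\theta'$ or $0^n1\theta'$ for some non-empty $\theta'\in\Theta$. The substitution $\theta\mapsto\theta'$ is realized by~(E2). The germs of $w\mapsto0^n1w$ at the points of~$K$ are realized by~(E1), with $S=\Cant\setminus0^n\Cant$.

For the second assertion, let $g\in M$ have the given germ. Apply~(E1) to the restriction of~$g$ to a small enough saturated clopen neighbourhood of~$x$.
\end{proof}

\begin{lemma}
\label{lem:Mprimitive}
The group $M$ is primitive, and $\approx$ is the only proper closed relation that it preserves.
\end{lemma}

\begin{proof}
Suppose that $M$ preserves a type system $\Part$ other than equality. There are incomparable addresses $\alpha\sim\beta$, and after appending $0^n1$ we may take them to be roots. Choose a root $\gamma$ incomparable with both. As $\swap{\beta}{\gamma}\in M$, we have $\alpha\sim\beta\sim\gamma$.

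Let $\delta$ be any address and let $w\in\Cant$. The points $\alpha w$, $\beta w$ and $\gamma w$ lie in different classes, so $\delta w$ is inequivalent to two of them, say $\alpha w$ and~$\beta w$. By Lemma~\ref{lem:Mgerms}, some element of~$M$ agrees with $\alpha\mapsto\delta$ near $\alpha w$ and is the identity near~$\beta w$. Conjugating by it shows that the germ of $\beta\mapsto\delta$ at $\beta w$ lies in $\Germs(\Part)$. Whichever two points were used, it follows that the germ of $\alpha\mapsto\delta$ at $\alpha w$ lies in $\Germs(\Part)$. As $w$ and $\delta$ were arbitrary, $\Part$ is universal.

Next let $x\not\approx y$, and let $A$ and $B$ be non-empty open sets. Since classes are nowhere dense, we can choose saturated clopen neighbourhoods $S$ of~$x$ and $S'$ of~$y$, and roots $\alpha$ and $\beta$ with $\alpha\Cant\subseteq A$ and $\beta\Cant\subseteq B$, so that $S$, $S'$, $\alpha\Cant$ and $\beta\Cant$ are pairwise disjoint. By~(E1) we may exchange $S$ with $\alpha S$ and $S'$ with~$\beta S'$. Thus $(x,y)$ has a dense orbit.

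Finally, $M$ is transitive on the classes $\alpha K$ by Lemma~\ref{lem:Mgerms}, and $V_{n,1}$ acts doubly minimally on~$K$. So by~(E2) the orbit closure of a pair of distinct equivalent points contains every such pair. These two facts give the second assertion.
\end{proof}

To tell the groups $M_n$ apart we use Rubin's Theorem~\cite{Rubin}, in the form stated in \cite[Section~7]{BBQS}. Suppose that a group acts faithfully on a locally compact Hausdorff space without isolated points. Suppose also that, for each open set $O$ and each $p\in O$, the orbit of~$p$ under the elements supported in~$O$ is dense in a neighbourhood of~$p$. Then any two such actions of the group are conjugate by a homeomorphism.

\ExamplesThm

\begin{proof}
By~(E2), $M$ contains an element that acts as $c_0c_0\mapsto c_0c_0c_0$ and $c_1c_0\mapsto c_1c_0c_0$, and so has two attractors. Let $M<H\leq V$. By Lemma~\ref{lem:Mprimitive}, $H$ is primitive and preserves no proper closed relation, so it is doubly minimal. Theorem~\ref{thm:criterion} gives $H=V$. As $M\neq V$, it is maximal. It contains a symmetric group on three cones, whereas the finite subgroups of~$T$ are cyclic, so $M\not\cong T$.

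The quotient $Y=\Cant/{\approx}$ is compact and Hausdorff with no isolated points. The action of~$M$ on~$Y$ is faithful because the one-point classes are dense in~$\Cant$. The exchanges of $S$ with $\alpha S$ used above verify the last hypothesis of Rubin's Theorem. Hence the groups of germs of~$M$ at the points of~$Y$ are invariants of the abstract group~$M$.

At a one-point class the group of germs is cyclic. We claim that at~$K$, and hence at every other class, it is~$V_{n,1}$. An element of~$M$ that preserves~$K$ is given, for all long $\theta\in\Theta$, by substitutions $\theta\mapsto\theta'$ with $\theta'K\subseteq K$. Then $\theta'c_{n-1}$ contains no~$0^n$, and so $\theta'\in\Theta$. Thus the element restricts to a member of~$V_{n,1}$ on~$K$. If this restriction is trivial, then $\theta'=\theta$ throughout, and the element is the identity near~$K$. Together with~(E2), this proves the claim. The groups $V_{n,1}$ are pairwise non-isomorphic~\cite{Higman}, and therefore so are the~$M_n$.
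\end{proof}

Each $M_n$ contains transpositions of small support. So the direct analogue of Jordan's theorem, that a primitive group containing a transposition is the whole symmetric group, fails for~$V$.

\section{Questions}
\label{sec:questions}

Neither of the first two conditions in Theorem~\ref{thm:criterion} can be omitted. The groups $M_n$ fail only the second. The stabilizer of the type system given by parity of length \cite[Example~3.11]{BBQS} fails only the first. We do not know whether the third is needed.

\begin{qu}
Is $V$ its only primitive, doubly minimal subgroup? Equivalently, is every maximal subgroup of~$V$ the stabilizer of a proper type system or of a proper closed relation?
\end{qu}

Our proof needs an element with two attractors from the outset, and so does not apply to groups in case~(iii) of Theorem~\ref{thm:main}. One possible approach is to show that a doubly minimal group of this kind acts on a locally finite tree with boundary~$\Cant$. We have not proved this.

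Type systems give uncountably many maximal subgroups \cite[Theorem~7.5]{BBQS}, while our primitive examples form a countable family.

\begin{qu}
Does $V$ have uncountably many primitive maximal subgroups?
\end{qu}

\end{document}
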